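\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm, amsfonts, amsmath, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nul}{Nul}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{An elementary computation of the index of Fraser-Sargent minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formulas of Medvedev and Morozov for the Morse index and the nullity of the complete Fraser-Sargent minimal surfaces in four-dimensional Euclidean space. After one substitution, each Fourier mode of the second variation of area is a sum of three squares on a subspace of codimension at most one. This bounds the index from above, and the case of equality gives the nullity. Two explicit test functions show that the bound is attained. Once the Jacobi operator is written down, only calculus in one variable is needed.
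\end{abstract}

\section{Introduction}

\subsection{Overview and main result}

The \textit{Morse index} of a complete minimal surface in the Euclidean space $\E^n$ counts the independent compactly supported deformations that decrease area to second order. Its \textit{nullity} counts the bounded Jacobi fields. We first recall the work closest to our subject.

\medskip

1) \textit{Surfaces in $\E^3$.} Here the Jacobi operator is scalar. An orientable surface of genus zero and total curvature $-4\pi d<0$ has index at most $2d-1$ (\cite{EK,MR}). Chen, Huang and Xu recently obtained the bound $\Ind+\frac12(\Nul-3)\leqslant 2d+\gamma-1$ in genus $\gamma$ (\cite{CHX}). The indices of the M\"obius bands of Meeks and Oliveira were found in~\cite{TGM}.

\medskip

2) \textit{Higher codimension.} Now the Jacobi operator is a coupled system. Ejiri and Micallef (\cite{EM}) estimated its index by comparing area with energy and applying the Riemann-Roch Theorem. An equivariant form of this comparison is developed in~\cite{KS}.

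\medskip

This paper concerns the following surfaces of codimension two. Let $k>l>0$ be relatively prime integers and let $C=\R\times(\R/2\pi\Z)$. The formula
\begin{equation}\label{eq:param}
u(t,\theta)=\left(\frac{\sinh lt}{l}\cos l\theta,\ \frac{\sinh lt}{l}\sin l\theta,\ \frac{\cosh kt}{k}\cos k\theta,\ \frac{\cosh kt}{k}\sin k\theta\right)
\end{equation}
defines a minimal immersion $u\colon C\to\E^4$, which we denote by $\widetilde{FS}_{k,l}$. For odd $k$ this cylinder is the \emph{Fraser-Sargent surface} $FS_{k,l}$. For even $k$ one has $u\circ\tau=u$, where $\tau(t,\theta)=(-t,\theta+\pi)$, and $FS_{k,l}$ is the immersed M\"obius band $C/\tau$. After a homothety, which affects neither the index nor the nullity, these surfaces extend the free boundary minimal surfaces in the unit ball studied in~\cite{FTY,FS}. Our aim is a new proof of the main theorem of Medvedev and Morozov.

\begin{theorem}[{\cite[Theorem~1.1]{MM}}]\label{th:main}
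For all relatively prime integers $k>l>0$,
$$
\Ind(FS_{k,l})=\begin{cases}
2k-1&\text{for odd $k$,}\\
k-1&\text{for even $k$,}
\end{cases}\qquad
\Nul(FS_{k,l})=4.
$$
\end{theorem}

\subsection{Discussion}

1) \textit{Comparison with the earlier proof.} We know of no proof of Theorem~\ref{th:main} other than the one in~\cite{MM}. Its upper bound relies on the Huber-Osserman compactification, on the invariance of the index under compactification, and on a version with symmetries of the Riemann-Roch argument of~\cite{EM}. Its lower bound and its treatment of even $k$ go through matrix Sturm-Liouville eigenvalue problems. None of these tools is needed below. We take for granted only the second variation formula and the fact that translations produce Jacobi fields. Our argument also corrects a step in the lower bound of~\cite{MM} (see Remark~\ref{rem:two}).

\medskip

2) \textit{The idea.} In suitable unknowns $f_1,f_2$ the $m$-th Fourier mode of the second variation is
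$$
\int_\R\left(\frac{f_1'^2}{a_1^2}+\frac{f_2'^2}{a_2^2}-(f_1+f_2)^2\right)e^{-V}dt,\qquad\text{where}\quad V''=a_1^2+a_2^2 .
$$
By the Cauchy-Schwarz inequality this is at least $\int(F'^2/V''-F^2)e^{-V}dt$ with $F=f_1+f_2$. The variance inequality of Brascamp and Lieb (\cite[Theorem~4.1]{BL}) says that the last integral is nonnegative if $e^{-V}$ is integrable and $\int Fe^{-V}dt=0$. Our weight is integrable exactly when $|m|<k$, and this accounts for the number $2k-1$. We shall not quote that inequality, since the single identity~\eqref{eq:squares} covers all modes and the case of equality at once.

\medskip

3) \textit{Borrowed ingredients.} The normal frame, the separation of variables and the use of a translation as a test function come from~\cite{MM}. Formula~\eqref{eq:weighted} is one Fourier mode of the complex form of the second variation used by Micallef (\cite{Mi}). Solving the auxiliary equation~\eqref{eq:s} and completing squares is the usual proof of the Brascamp-Lieb inequality by H\"ormander's method (\cite{Ho}). Geometrically, \eqref{eq:s} is one mode of the equation for infinitesimal conformal deformations in~\cite[\S2]{EM}. What we add is the observation that the coupled system has this structure.

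\subsection{Plan of the paper}

Conventions are fixed in \S\ref{sec:def}. In \S\ref{sec:jac} we write the Jacobi operator in Fourier modes. The upper bound, the lower bound and the nullity are treated in \S\ref{sec:fs}, which ends with the proof of Theorem~\ref{th:main}.

\section{Notation and definitions}\label{sec:def}

Let $\Sigma$ be an immersed minimal surface in $\E^4$.

\begin{itemize}
\item The normal part of a vector $v$ is $v^\bot$. The connection and the Laplacian of the normal bundle are $\nabla^\bot$ and $\Delta^\bot$, and $B$ is the second fundamental form.

\item The Jacobi operator is $L=\Delta^\bot+\mathcal B$, where $\mathcal B(X)=\sum_{i,j}\langle B(e_i,e_j),X\rangle B(e_i,e_j)$ for an orthonormal tangent frame $e_1,e_2$. The second variation of area is $\delta^2A(X)=-\int_\Sigma\langle LX,X\rangle\,dA$.

\item $\Ind(\Sigma)$ is the supremum of the dimensions of spaces of compactly supported normal fields on which $\delta^2A$ is negative definite.

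\item $\Nul(\Sigma)$ is the dimension of the space of bounded normal fields with $LX=0$. This space contains $v^\bot$ for every constant vector $v$.

\item We complexify the normal bundle, extending $L$ linearly and $\delta^2A$ as a Hermitian form. The index and the nullity, now counted over $\mathbb C$, stay the same.

\item A prime means $d/dt$, and integrals without limits are taken over $\R$.
\end{itemize}

\section{Jacobi operator in Fourier modes}\label{sec:jac}

Put $p_1=k-l$, $p_2=k+l$ and
$$
\rho=\sqrt{\cosh p_1t\,\cosh p_2t},\qquad
a_j=\frac{p_j}{\cosh p_jt},\qquad
b=\frac{p_2\tanh p_2t-p_1\tanh p_1t}{2}.
$$
The vectors $E_1=(\cos l\theta,\sin l\theta,0,0)$, $E_2=(0,0,\cos k\theta,\sin k\theta)$, $E_3=\frac1l\partial_\theta E_1$, $E_4=\frac1k\partial_\theta E_2$ are orthonormal. Since $2\rho^2=\cosh2kt+\cosh2lt$, the four orthogonal vectors
\begin{equation}\label{eq:frame}
\begin{aligned}
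u_t&=\cosh lt\,E_1+\sinh kt\,E_2,&\qquad \rho n_1&:=-\sinh kt\,E_1+\cosh lt\,E_2,\\
u_\theta&=\sinh lt\,E_3+\cosh kt\,E_4,& \rho n_2&:=\cosh kt\,E_3-\sinh lt\,E_4
\end{aligned}
\end{equation}
all have length $\rho$. So $u$ is conformal, and $\nu_1=(n_1-in_2)/\sqrt2$, $\nu_2=(n_1+in_2)/\sqrt2$ is a unitary normal frame. For $m\in\Z$ and a vector function $h(t)=(h_1(t),h_2(t))$ we write
$$
[h]_m=e^{im\theta}(h_1\nu_1+h_2\nu_2),\qquad b_1=m-b,\qquad b_2=m+b.
$$

\begin{proposition}\label{pr:jac}
One has $-\rho^2L[h]_m=[-h''+A_mh]_m$, where
$$
A_m=\begin{pmatrix}b_1^2&0\\0&b_2^2\end{pmatrix}-W,\qquad
W=\frac12\begin{pmatrix}a_1^2+a_2^2&2a_1a_2\\2a_1a_2&a_1^2+a_2^2\end{pmatrix}.
$$
\end{proposition}

\begin{proof}
By~\eqref{eq:frame}, the vectors $u_{tt}=-u_{\theta\theta}$ and $\partial_tn_1$ are orthogonal to $n_2$, and $u_{t\theta}$ is orthogonal to $n_1$. The addition formulas give
\begin{align*}
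\langle u_{tt},\rho n_1\rangle&=k\cosh kt\cosh lt-l\sinh kt\sinh lt=\tfrac12\rho^2(a_2+a_1),\\
\langle u_{t\theta},\rho n_2\rangle&=l\cosh kt\cosh lt-k\sinh kt\sinh lt=\tfrac12\rho^2(a_2-a_1),\\
\langle\rho\,\partial_\theta n_2,\rho n_1\rangle&=\tfrac12(l\sinh2kt+k\sinh2lt)=\rho^2b.
\end{align*}
By the first two lines, $n_1$ and $n_2$ are eigenvectors of $\rho^2\mathcal B$ with eigenvalues $\frac12(a_2+a_1)^2$ and $\frac12(a_2-a_1)^2$. Hence $\rho^2\mathcal B$ has matrix $W$ in the frame $\nu_1,\nu_2$. Further, $\nabla_t^\bot\nu_j=0$, and by the third line $\nabla^\bot_\theta\nu_1=-ib\nu_1$ and $\nabla^\bot_\theta\nu_2=ib\nu_2$. It remains to use $\rho^2\Delta^\bot=(\nabla^\bot_t)^2+(\nabla^\bot_\theta)^2$.
\end{proof}

Call a smooth function $h\colon\R\to\R^2$ \emph{admissible} if it is bounded and $h_j',\,b_jh_j\in L^2(\R)$ for $j=1,2$. As $W$ is integrable, the quadratic form
$$
Q_m[h]=\int\bigl(|h'|^2+\langle A_mh,h\rangle\bigr)\,dt
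$$
is defined on the vector space of admissible functions. If a compactly supported normal field has Fourier series $X=\sum_m[h^m]_m$, then by Proposition~\ref{pr:jac}
\begin{equation}\label{eq:fourier}
\delta^2A(X)=2\pi\sum_{m\in\Z}\bigl(Q_m[\Re h^m]+Q_m[\Im h^m]\bigr).
\end{equation}
Changing the sign of $m$ only interchanges the roles of $h_1$ and $h_2$, so it is enough to study $m\geqslant0$.

The next observation takes the place of an analysis of the ends.

\begin{claim}\label{cl:ends}
1) If $\varphi\in C^2(\R)$ is bounded and $\varphi''\geqslant g$ for some $g\in L^1(\R)$, then $\varphi''\in L^1(\R)$ and $\int\varphi''dt=0$.

2) Every bounded real solution of $h''=A_mh$ is admissible and satisfies $Q_m[h]=0$.
\end{claim}

\begin{proof}
1) The function $\varphi'-\int_0^tg$ is monotone, so $\varphi'$ has finite or infinite limits at $\pm\infty$. Both are zero because $\varphi$ is bounded. Thus the nonnegative function $\varphi''-g$ has integral $-\int g\,dt$.

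2) Apply 1) to $\varphi=\frac12|h|^2$, for which $\varphi''=|h'|^2+b_1^2h_1^2+b_2^2h_2^2-\langle Wh,h\rangle$.
\end{proof}

\section{Index and nullity of $FS_{k,l}$}\label{sec:fs}

\subsection{The upper bound}

Fix $m\geqslant0$ and let $V=2\log\rho-2mt$. Then
$$
V'=p_1\tanh p_1t+p_2\tanh p_2t-2m,\qquad V''=a_1^2+a_2^2,
$$
so $V'$ increases from $-2(k+m)$ to $2(k-m)$. To an admissible $h$ we attach the functions
$$
f_j=a_je^{V/2}h_j,\qquad F=f_1+f_2.
$$
Note that $Fe^{-V/2}=a_1h_1+a_2h_2$ is integrable. For $m<k$ the function $V$ has a minimum, and therefore the linear functional $\ell_m(h)=\int Fe^{-V}dt$ is well defined.

\begin{proposition}\label{pr:ub}
Let $h$ be admissible, and if $m<k$ assume that $\ell_m(h)=0$. Then $Q_m[h]\geqslant0$. If $Q_m[h]=0$, then there are constants $s,c_1,c_2$ such that
\begin{equation}\label{eq:equality}
f_j=c_j-sp_j\tanh p_jt,\qquad c_1+c_2=2ms.
\end{equation}
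\end{proposition}

\begin{proof}
Since $b_j'=a_j^2-\frac12(a_1^2+a_2^2)$, we have
$$
|h'|^2+\langle A_mh,h\rangle=\sum_{j=1}^2(h_j'-b_jh_j)^2-(a_1h_1+a_2h_2)^2+(b_1h_1^2+b_2h_2^2)'.
$$
Each function $b_jh_j^2$ lies in $L^2$ and has an integrable derivative, so it tends to zero at $\pm\infty$. Also $f_j'=a_je^{V/2}(h_j'-b_jh_j)$. Hence, for every admissible $h$,
\begin{equation}\label{eq:weighted}
Q_m[h]=\int\left(\frac{f_1'^2}{a_1^2}+\frac{f_2'^2}{a_2^2}-F^2\right)e^{-V}dt.
\end{equation}

Define $s(t)=e^{V(t)}\int_{-\infty}^tFe^{-V}$, so that
\begin{equation}\label{eq:s}
s'-V's=F.
\end{equation}
We claim that
\begin{equation}\label{eq:bounded}
|s(t)|\,e^{-V(t)/2}\leqslant\int|F|\,e^{-V/2}<\infty\qquad\text{for all }t.
\end{equation}
If $V'(t)\leqslant0$, this holds because $V\geqslant V(t)$ on $(-\infty,t]$. If $V'(t)>0$, then $m<k$, so $s(t)=-e^{V(t)}\int_t^\infty Fe^{-V}$ by hypothesis, and now $V\geqslant V(t)$ on $[t,\infty)$.

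By~\eqref{eq:s} we have $(se^{-V})'=Fe^{-V}$, hence $(s^2e^{-V})'=(s'+F)\,se^{-V}$. Differentiating again and using $s''=F'+V''s+V's'$, we get
$$
(s^2e^{-V})''=\bigl(2F's+V''s^2+s'^2+F^2\bigr)e^{-V}.
$$
As $F=f_1+f_2$ and $V''=a_1^2+a_2^2$, this can be rewritten as
\begin{equation}\label{eq:squares}
\left(\frac{f_1'^2}{a_1^2}+\frac{f_2'^2}{a_2^2}-F^2\right)e^{-V}+(s^2e^{-V})''=
\left(\Bigl(\frac{f_1'}{a_1}+a_1s\Bigr)^2+\Bigl(\frac{f_2'}{a_2}+a_2s\Bigr)^2+s'^2\right)e^{-V}.
\end{equation}
The first term on the left is integrable, the right hand side is nonnegative, and $s^2e^{-V}$ is bounded by~\eqref{eq:bounded}. By Claim~\ref{cl:ends}, the term $(s^2e^{-V})''$ has integral zero. So $Q_m[h]$ is the integral of the right hand side, and $Q_m[h]\geqslant0$.

If $Q_m[h]=0$, then $s$ is constant and $f_j'=-sa_j^2$, while~\eqref{eq:s} becomes $f_1+f_2=-sV'$. This is~\eqref{eq:equality}.
\end{proof}

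\subsection{The lower bound}

\begin{proposition}\label{pr:lb}
For $0\leqslant m<k$ there is a smooth compactly supported $h$ with $h_2(t)=h_1(-t)$ and $Q_m[h]<0$.
\end{proposition}

\begin{proof}
It suffices to find such an $h$ with $h,h'\in L^2$ in place of compact support. Indeed, $A_m$ is bounded, so $Q_m[\chi(t/T)h]\to Q_m[h]$ as $T\to\infty$ for an even cut-off function $\chi$ equal to $1$ near $0$.

\textit{Case 1:} $0\leqslant m<l$. The positive function $x=e^{-V/2}/a_1$ and its derivative $b_1x$ are $O(e^{mt-l|t|})$. The pair $(x,0)$ corresponds to $f_1=1$, $f_2=0$, so $Q_m[(x,0)]<0$ by~\eqref{eq:weighted}. Take $h=(x(t),x(-t))$. Since $b_2(t)=b_1(-t)$ and $W$ is even,
$$
Q_m[h]=2Q_m[(x,0)]-2\int a_1a_2\,x(t)x(-t)\,dt<0.
$$

\textit{Case 2:} $l\leqslant m<k$. Take $\hat h=\rho^{-1}(e^{lt},e^{-lt})$, which decays exponentially together with its derivative. By~\eqref{eq:frame}, the constant vector $(0,0,1,i)=e^{ik\theta}(E_2+iE_4)$ has normal part $[\hat h]_k/\sqrt2$. Hence $\hat h''=A_k\hat h$, and $Q_k[\hat h]=0$ by Claim~\ref{cl:ends}. The matrix $A_k-A_m$ is diagonal with entries $(k-m)(k+m\mp2b)$. These are positive because $2|b|<p_2\leqslant k+m$. Therefore $Q_m[\hat h]<Q_k[\hat h]=0$.
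\end{proof}

\begin{remark}\label{rem:two}
In~\cite[Proposition~4.7]{MM} the function $\hat h$, written in the frame $n_1,n_2$, is used for all $0\leqslant m<k$. A factor $2$ is lost there in the root $m_2$, and for small $m$ another test function is really needed. To see this, put $T_j=\tanh p_jt$. Then $|\hat h|^2=2(1-T_1T_2)$ and $k|\hat h|^2-b(\hat h_1^2-\hat h_2^2)=(T_1+T_2)'$, whence
$$
Q_0[\hat h]=Q_0[\hat h]-Q_k[\hat h]=k^2\int|\hat h|^2dt-8k>\frac{4k^2\log2}{k-l}-8k.
$$
This is positive for $(k,l)=(3,2)$. The remark is not used in what follows.
\end{remark}

\subsection{The nullity}

\begin{proposition}\label{pr:nul}
Let $m\geqslant0$. The space of bounded solutions of $h''=A_mh$ has dimension at most one, and it is zero unless $m=l$ or $m=k$.
\end{proposition}

\begin{proof}
Let $h$ be a bounded solution, which we may take to be real. By Claim~\ref{cl:ends} it is admissible and $Q_m[h]=0$. If $m<k$, then $\ell_m(h)=0$. Otherwise, let $g$ be the function given by Proposition~\ref{pr:lb} and choose $c$ with $\ell_m(g+ch)=0$. Integration by parts gives $Q_m[g+ch]=Q_m[g]<0$, contrary to Proposition~\ref{pr:ub}.

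Thus~\eqref{eq:equality} holds for every $m$. Up to factors bounded away from $0$ and $\infty$, the functions $h_1$ and $h_2$ are equal to
$$
f_1\,e^{mt-l|t|}\qquad\text{and}\qquad f_2\,e^{mt+l|t|}.
$$
Since $h_2$ is bounded, $f_2(+\infty)=0$. So $c_2=sp_2$ and $c_1=s(2m-p_2)$, and $h$ is $s$ times a fixed vector function. Suppose that $s\neq0$. Then $f_2(-\infty)=2sp_2\ne0$, which forces $m\geqslant l$. If $m>l$, then $f_1(+\infty)=2s(m-k)$ must vanish, so $m=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We begin with the index of the cylinder. By~\eqref{eq:fourier} and Proposition~\ref{pr:ub}, the form $\delta^2A$ is nonnegative on a subspace cut out by $2k-1$ complex linear conditions, one on each coefficient $h^m$ with $|m|<k$. For $0\leqslant m<k$ let $X_m=[h]_m$, with $h$ from Proposition~\ref{pr:lb}, and for $0<m<k$ let $X_{-m}=\overline{X_m}$. These $2k-1$ fields lie in different Fourier modes, so $\delta^2A$ is negative definite on their span. Hence
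$$
\Ind(\widetilde{FS}_{k,l})=2k-1,
$$
which is the required value for odd $k$.

Let $k$ be even, so that $l$ is odd. The involution $X\mapsto X\circ\tau$ preserves $\delta^2A$, so its $+1$ and $-1$ eigenspaces are $\delta^2A$-orthogonal. The indices $I_+$ and $I_-$ of $\delta^2A$ on them therefore satisfy $I_++I_-\leqslant2k-1$. The invariant fields are exactly the lifts of normal fields on $C/\tau$, so $I_+=\Ind(FS_{k,l})$. By~\eqref{eq:frame} we have $n_1\circ\tau=n_1$ and $n_2\circ\tau=-n_2$, that is, $\tau$ interchanges $\nu_1$ and $\nu_2$. The symmetry $h_2(t)=h_1(-t)$ now gives
$$
X_m\circ\tau=(-1)^mX_m.
$$
Among the integers with $|m|<k$ there are $k-1$ even ones and $k$ odd ones. Thus $I_+\geqslant k-1$ and $I_-\geqslant k$, and so $I_+=k-1$.

Finally, the Fourier coefficients of a bounded Jacobi field on $C$ are bounded solutions of $h''=A_mh$. By Proposition~\ref{pr:nul} only $m=\pm l,\pm k$ contribute, and each contributes at most one dimension. So $\Nul(FS_{k,l})\leqslant\Nul(\widetilde{FS}_{k,l})\leqslant4$. On the circle $t=0$ the normals $n_1=E_2$ and $n_2=E_3$ span $\E^4$ as $\theta$ varies. Hence the map $v\mapsto v^\bot$ from $\E^4$ to bounded Jacobi fields on $FS_{k,l}$ is injective, and $\Nul(FS_{k,l})=4$.
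\end{proof}

\end{document}
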